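\documentclass[amsmath,amssymb,11pt]{revtex4}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\V}{{\cal V}}
\newcommand{\ep}{\epsilon}
\def\be{\begin{equation}}
\def\eq{\end{equation}}

\begin{document}
\title{Critical Solution and Mass Scaling at the Black Hole Threshold in
Collapse Models with Tangential and Radial Stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the threshold of black hole formation for spherical clouds with
anisotropic stresses. For two models with vanishing radial pressure, a mass
exponent $3/2$ was found earlier from an expansion about the center, with
shell-crossings checked numerically. We prove the scaling law for the final
mass of the event horizon, without truncation, for small clouds in a class
with two free functions of two variables and non-zero radial stress.
Shell-crossings are excluded for all time. The critical solution is shown to
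be non-singular and asymptotically self-similar, and the non-linear limit of
near-critical evolutions is obtained. For the tangential pressure model of
Mahajan and Joshi we find a universal law for the Bondi mass as a function of
retarded time, whose end point is the mass scaling. Degenerate families have
exponents $3/2n$. In the generic case, the formation of every near-critical
black hole is accompanied by a globally naked singularity.
\end{abstract}
\maketitle

\section{Introduction}

A collapsing cloud in which pressure opposes gravity may disperse or may
leave a black hole behind. Close to the boundary between these outcomes the
black hole can be arbitrarily small, with a mass that varies as a power of
the distance from the threshold \cite{choptuik}. This is understood in terms
of a self-similar solution with one unstable mode \cite{kha}, but the evidence
is mostly numerical \cite{review}. Exponents have been calculated analytically
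in special settings, such as thin shells \cite{km} and the limit of infinite
dimension \cite{largeD}. Thresholds and scaling laws have been established
rigorously for Einstein-Maxwell systems \cite{ku}, where the critical solution
is an extremal black hole of finite mass.

Clouds with anisotropic stresses allow an analytic approach to a threshold at
zero mass. Mahajan and Joshi \cite{mj} considered a model with only tangential
pressure, from the class solved by Magli \cite{magli}. Expanding the
effective potential about the center, they found that the mass of the shells
which fail to bounce scales with exponent $3/2$. The same exponent was
obtained for the Einstein cluster by Mahajan, Harada, Joshi and Nakao
\cite{mhjn}, and Harada and Mahajan \cite{hm} constructed an exact
self-similar threshold solution for that system. In \cite{mj,mhjn} the absence
of shell-crossings, on which the solutions depend, was checked numerically for
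sample data. The event horizon was not located, and convergence to a critical
solution was not shown. Both papers end by asking whether radial pressure can
be included.

We settle these points for the model of \cite{mj} and for its extension to the
solutions with radial stress of Giamb\`o, Giannoni, Magli and Piccione
\cite{ggmp}. The difficulty is that near-critical shells stay for an
arbitrarily long time at the top of the potential barrier, where neighboring
shells can overtake each other. We obtain an exact formula for their
separation which can be estimated uniformly through this stage. It gives a
proof of the scaling law (\ref{main}), the universal limit (\ref{limit}) of
near-critical evolutions, and a law (\ref{bondi}) for the whole decay of the
mass seen from infinity. It also changes the causal picture proposed in
\cite{mj}: the critical solution has no singularity, while the slightly
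supercritical ones have a naked singularity.

Section II gives the field equations, and Section III specifies the models.
In Section IV we follow the shells and the light rays and derive the scaling
law. Section V treats the critical solution and the Bondi mass, and Section VI
contains the conclusions. The visibility of the singularity and the degenerate
exponents are dealt with in two appendices.

\section{Field Equations, Regularity and Energy Conditions}

We set $8\pi G=c=1$. In the spirit of Gair \cite{gair}, we use a comoving
label $r$ together with the proper time $\tau$ of each shell,
\be
ds^2=-(d\tau-B\,dr)^2+X^2dr^2+R^2d\Omega^2 .
\label{metric}
\eq
A dot and a prime denote $\partial_\tau$ and $\partial_r$. The comoving frame
is $e_0=\partial_\tau$, $e_1=X^{-1}(\partial_r+B\partial_\tau)$, and the
acceleration of a shell is $\dot B/X$. Let $U=e_0R$ and $Y=e_1R$, and let $F$
be twice the Misner-Sharp mass. For an energy-momentum tensor diagonal in this
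frame, the Einstein equations are
\begin{gather}
U^2=Y^2-1+\frac FR\equiv W,\qquad e_0Y=\frac{U\dot B}{X},\qquad
e_1F=\rho R^2Y,\qquad e_0F=-p_rR^2U,\nonumber\\
e_1p_r+(\rho+p_r)\frac{\dot B}{X}=\frac{2Y}{R}(p_\theta-p_r).
\label{einstein}
\end{gather}
In the class of \cite{ggmp}, $F$ and $Y>0$ are given functions of $(r,R)$,
which encode the equation of state of an elastic material and the initial
data. A comma denotes a partial derivative of such a function with respect to
its own arguments. Equations (\ref{einstein}) are solved by
\be
\ddot R=\tfrac12W_{,R},\qquad XY=R'+BU,\qquad \dot B=Y_{,R}X,
\label{system}
\eq
with $R=r$, $U=-\sqrt W$ and $B=0$ at $\tau=0$. The first equation determines
$R$, and the other two are linear in $X$ and $B$. Differentiating the second
gives $Y\dot X=U'+B\dot U$, and hence
\be
Y(U\dot X-\dot UX)=UU'-\dot UR'=\tfrac12W_{,r}.
\label{wronsk}
\eq
This is the differential form of the quadrature of \cite{ori,magli,ggmp}. In
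this form it also holds at a bounce.

To have a regular center we write
\be
s=r^2,\qquad R=rv,\qquad F=r^3\M(s,v),\qquad Y^2=1+s\,j(s,v),
\eq
with $\M$ and $j$ smooth for $s\ge0$, $v\ge0$. Each shell starts at $v=1$ and
obeys
\be
\dot v^2=w(s,v)\equiv j+\frac{\M}{v},\qquad \ddot v=\tfrac12w_{,v},
\label{motion}
\eq
so that $-w$ acts as an effective potential. Equation (\ref{wronsk}) becomes
\be
\dot v\dot X-\ddot vX=S\equiv\frac{W_{,r}}{2rY}
=\frac1Y\left(w-\tfrac12vw_{,v}+sw_{,s}\right).
\label{Xeq}
\eq
By (\ref{system}), $v$ and $B/r$ are smooth functions of $(\tau,s)$, and
\be
X=\frac vY+sZ,
\label{Zdef}
\eq
where $Z$ is smooth and vanishes at $\tau=0$. The metric is therefore smooth,
the center included, wherever $v>0$ and $X>0$. Substituting (\ref{Zdef}) in
(\ref{Xeq}), we get
\be
\dot v\dot Z-\ddot vZ=\Sigma\equiv
\frac1Y\left(w_{,s}+\frac{v\,j_{,v}\,w}{2Y^2}\right).
\label{Zeq}
\eq

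With $\N=F_{,r}/r^2=3\M+2s\M_{,s}-v\M_{,v}$, the density and pressures are
\be
\rho=\frac{\N}{v^2XY}+\frac{\M_{,v}}{v^2},\qquad
p_r=-\frac{\M_{,v}}{v^2},\qquad
p_\theta=-\frac{(\N/Y)_{,v}}{2vX}-\frac{\M_{,vv}}{2v}.
\label{matter}
\eq
A {\it shell-crossing} is a zero of $X$. Comparing the expressions in
(\ref{matter}) term by term, we see that the dominant energy condition holds
for all $X>0$ if
\be
\N>0,\qquad |v\,\partial_v\ln(\N/Y)|\le2,\qquad |v\M_{,vv}|\le2\M_{,v}.
\label{dec}
\eq

At its boundary $r=r_b$ the cloud is joined to the static metric
$-h\,dT^2+dR^2/h+R^2d\Omega^2$, where $h=1-F(r_b,R)/R$. The extrinsic curvature
of the boundary has components $Y/R$ and $\dot Y/U$ on both sides, so there is
no surface layer. The exterior is Schwarzschild if $p_r$ vanishes at the
boundary.

\section{Models with a Threshold}

Let $\M$ and $j$ depend smoothly on a parameter $\xi$, and put
$\ep=\xi-\xi_c$. We make four assumptions.

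(H1) $\M$ is positive and bounded.

(H2) For $s=\ep=0$ the function $w$ has just one stationary point in $v>0$.
It is a non-degenerate minimum with $w=0$, and it lies in $v<1$.

For small $s$ and $\ep$ this minimum persists at some $v=v_*(s,\xi)$, and we
define
\be
\Delta(s,\xi)=w(s,v_*),\qquad \lambda^2(s,\xi)=\tfrac12w_{,vv}(s,v_*),\qquad
\lambda_c=\lambda(0,\xi_c).
\eq

(H3) $\Delta_{,\xi}>0$ and $\Delta_{,s}<0$ at $s=\ep=0$.

(H4) There is a $v_1>1$ such that, for small $s$ and $\ep$, we have $w>0$ on
$v\ge v_1$ and
\be
\int_{v_1}^\infty\frac{\max(-S,0)}{w^{3/2}}\,dv\le\frac{v_1}{2\sqrt{w(s,v_1)}}.
\label{tail}
\eq

Condition (H2) says that the central shell is marginal. The first inequality
in (H3) says that the family crosses the threshold transversally, and we shall
see that reversing the second forces shell-crossing. Condition (H4) concerns
only matter which has expanded beyond its initial size. Extending the functions
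smoothly to small negative $s$, we see that $\Delta$ has a simple zero at
\be
s_c(\xi)=\kappa\ep+O(\ep^2),\qquad
\kappa=\left.\Delta_{,\xi}/|\Delta_{,s}|\,\right|_{s=\ep=0}.
\label{sc}
\eq

We take $r_b$ small but independent of $\xi$, and then $|\ep|$ small enough
that $s_c<r_b^2$. The positive constants $c$, $C$ and those implied by
$O(\cdot)$ do not depend on $\tau$, $s$ or $\xi$. The symbol $o(1)$ denotes a
quantity which tends to zero uniformly as $(s,\ep)\to0$.

\medskip
\noindent{\it Tangential pressure model}

The model of \cite{mj} has $\M=\M(s)$ and
\be
Y^2=f(s)\,e^{2\nu_0(R)},\qquad f=1+s\,b(s),
\label{MJ}
\eq
so that $p_r=0$ and $2p_\theta=R\nu_{0,R}\,\rho$. Let $\nu_0$ be
non-decreasing, and write
$e^{2\nu_0}=1+\alpha R^2+\beta R^4+\cdots$,
$\M=m_0(1-m_2s+\cdots)$ and $b=-b_0+b_2s+\cdots$, with $0<b_0<3\alpha$. At the
center $w=m_0/v-b_0+\alpha v^2$. Hence (H2) holds when
$27\alpha m_0^2=4b_0^3$, and there
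\be
v_*^2=\frac{b_0}{3\alpha},\qquad \lambda_c^2=3\alpha,\qquad
\Delta_{,s}=b_2-\tfrac23b_0m_2-\tfrac13b_0^2+\beta v_*^4 .
\label{MJdata}
\eq

Condition (H4) holds provided that
\be
\int_0^\infty e^{-2\nu_0}dR\le C.
\label{escape}
\eq
To see this, note that $S=[f_{,s}e^{2\nu_0}+\N/2v]/Y$, so $|S|\le Ce^{\nu_0}$
for $v\ge1$. Also $1-e^{-2\nu_0}\ge c\min(R^2,1)$. Since
$w=\M/v+b+f(e^{2\nu_0}-1)/s$, this gives $w\ge c\min(v^2,1/s)\,e^{2\nu_0}$ for
large $v$ and small $s$. Thus for large $v_1$
\be
\int_{v_1}^\infty\frac{|S|\,dv}{w^{3/2}}\le
C\int_{v_1}^\infty e^{-2\nu_0(rv)}(v^{-3}+r^3)\,dv\le C(v_1^{-2}+s),
\label{tailMJ}
\eq
with $C$ independent of $v_1$, while the right side of (\ref{tail}) is close to
$1/(2\sqrt\alpha)$.

The convergence of the integral in (\ref{escape}) is also necessary. On a fixed
shell with small $s>0$ we have $f_{,s}<0$, so at large $v$ the quantity
$Sw^{-3/2}$ lies below a negative multiple of $e^{-2\nu_0}$. By (\ref{Xeq}) it
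equals $d(X/\dot v)/dv$ during expansion. If the integral diverges, $X$
therefore reaches zero on every such shell that escapes. A similar late
crossing was noted for the Einstein cluster in \cite{gair}. If
$p_\theta/\rho$ is constant at large $R$, the constant must exceed $1/4$.

The initial profiles in \cite{mj} fix $\nu_0$ only for $R\le r_b$, and we
continue it so that (\ref{escape}) holds. The family plotted there has
$\xi=m_0$, $\alpha=3/m_0$, $b_0=3$, $b_2=0$ and $m_2=1/10$. At its threshold
$m_0=4/3$ one has $\beta=21/4$, $\Delta_{,s}=-292/135$ and $\Delta_{,\xi}=3/4$.
It therefore satisfies our assumptions, with $\kappa=405/1168$.

\medskip
\noindent{\it A model with radial stress}

Keep (\ref{MJ}) with $e^{2\nu_0}=1+\alpha R^2$ and $b=-b_0$, and take
\be
\M=\xi+p_0\int_0^v\frac{x^2dx}{1+x^4},\qquad p_r=-\frac{p_0}{1+v^4},
\label{radial}
\eq
with $p_0>0$ small. The new term in $w$ has a bounded second derivative, so $w$
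remains strictly convex and (H2) holds at a slightly shifted $\xi_c$. We have
$\Delta_{,\xi}=1/v_*$ and $\Delta_{,s}=-\alpha b_0v_*^2$, and the proof of
(\ref{tailMJ}) is unchanged. Moreover $\N-3\xi$ and $v\N_{,v}$ are uniformly
$O(p_0)$, $0\le vY_{,v}/Y<1$, and $v\M_{,vv}/\M_{,v}=2(1-v^4)/(1+v^4)$. This
model thus satisfies (H1)--(H4) and the energy conditions (\ref{dec}).

\section{Evolution of the Shells and the Scaling Law}

Fix $v_0$ with $0<v_0<v_*$ and let $I=[v_0,v_1]$. By (H2), for small $s$ and
$\ep$ we can write on $I$
\be
w=\Delta+q^2,\qquad q_{,v}>0,
\eq
where $q$ is smooth in $(s,v,\xi)$, and $q=0$, $q_{,v}=\lambda$ at $v_*$. Along
each shell we introduce a new time $\eta$ by $d\eta=q_{,v}d\tau$, with $\eta=0$
initially. Then (\ref{motion}) becomes exactly linear, $dq/d\eta=\dot v$ and
$d\dot v/d\eta=q$. With a subscript $i$ for initial values and
$A=q_i+|\dot v_i|$, the solution is
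\be
q=\frac A2e^{-\eta}-\frac{\Delta}{2A}e^{\eta},\qquad
\dot v=-\frac A2e^{-\eta}-\frac{\Delta}{2A}e^{\eta}.
\label{orbit}
\eq
In particular $|\Delta|e^\eta\le C$ as long as the shell is in $I$. There are
three possibilities.

i) If $s>s_c$, then $\Delta<0$. The shell bounces, leaves $I$ through $v_1$ and
expands without bound.

ii) If $s=s_c$, the shell approaches $v_*$ as $\tau\to\infty$.

iii) If $s<s_c$, the shell leaves $I$ through $v_0$. Since $vw\ge c$ on
$[0,v_0]$, it then reaches $v=0$ in finite time.

We now solve for the separation of the shells. Regard $\Sigma/q_{,v}$ as a
function of $q$ and write it as $g+q\,k(q)$, where $g$ is its value at $q=0$ and
$k$ is smooth. Equation (\ref{Zeq}) reads $\dot v\,dZ/d\eta-qZ=g+qk$, and its
solution is
\be
Z=\frac{g}{\dot v_i}\sinh\eta-k(q)
+\dot v\left[\frac{k(q_i)}{\dot v_i}+\int_0^\eta k_{,q}\,d\eta'\right].
\label{exact}
\eq
Indeed, the first term produces $g$, because
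$\dot v\cosh\eta-q\sinh\eta=\dot v_i$. The remaining terms have derivative $q$
times the square bracket, and so produce $qk$. The sum vanishes at $\eta=0$.
Any two smooth solutions differ by a constant multiple of $\dot v$, with the
same constant on both sides of a bounce, so (\ref{exact}) is the only one.

By (\ref{Zeq}), $g=[\Delta_{,s}+O(\Delta)]/(\lambda Y_*)$, where
$Y_*=Y(s,v_*)=1+O(s)$. Since $|\Delta|e^\eta\le C$, we have throughout $I$
\be
Z=\frac{Z_0}{Y_*}+O(1+\eta),\qquad
Z_0=\frac{|\Delta_{,s}|}{\lambda|\dot v_i|}\sinh\eta .
\label{Zest}
\eq
The error is unbounded in time, but the inequality $\eta\le|\ln s|+se^\eta$
shows that $s(1+\eta)\le Cs|\ln s|\,(v+sZ_0)$. Therefore
\be
X=(v+sZ_0)\,[\,1+O(s|\ln s|)\,]>0,
\label{Xest}
\eq
however long the shell remains in $I$. If instead $\Delta_{,s}>0$, there is for
$\ep<0$ a shell with $s>0$ and $\Delta=0$. On it (\ref{exact}) gives
$Z\to-\infty$, so shells cross.

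When a shell leaves $I$, (\ref{orbit}) gives
$|\Delta|e^\eta=4|\dot v_i\dot v|\,[1+O(\Delta)]$. The error in (\ref{Zest}) is
then only logarithmic in $\Delta$, and at either end of $I$
\be
\frac{Z}{|\dot v|}=\frac{2+o(1)}{\lambda_c|s-s_c|}.
\label{exit}
\eq
For $v<v_0$ we use $d(Z/\dot v)/d\tau=\Sigma/w$. Here $|\Sigma|\le C/v$ and
$w\ge c/v$, so $Z/\dot v$ changes by at most
$\int_0^{v_0}|\Sigma|w^{-3/2}dv\le C$. This is negligible compared with
(\ref{exit}), and hence
\be
X=\frac vY+\frac{2s|\dot v|}{\lambda_c(s_c-s)}\,[1+o(1)]>0,\qquad 0<v\le v_0 .
\label{inner}
\eq
For $v>v_1$ we use (\ref{Xeq}). By (\ref{Xest}) we have $X\ge3v_1/4$ at $v_1$,
so (H4) gives
\be
\frac{X}{\dot v}=\left.\frac X{\dot v}\right|_{v_1}
+\int_{v_1}^v\frac{S\,dv}{w^{3/2}}\ \ge\
\frac13\left.\frac X{\dot v}\right|_{v_1}>0 .
\label{outer}
\eq
Thus {\it no shell-crossing occurs anywhere in the cloud at any time}.

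These estimates also show that $X$ is comparable to the increasing function
$1+sZ_0$ inside $I$. Outside $I$ it is comparable to its value at the exit, as
long as $v$ stays in a compact subset of $(0,\infty)$. So
$X(\tau')\le CX(\tau)$ for $\tau'\le\tau$, and integrating $\dot B=Y_{,R}X$ we
obtain
\be
|B|\le C\tau X,
\label{Bbound}
\eq
where $C$ depends on the compact subset.

We turn to the outgoing radial null rays. These are the integral curves of
$e_0+e_1$,
\be
\frac{dr}{d\ell}=\frac1X,\qquad \frac{d\tau}{d\ell}=1+\frac BX,\qquad
\frac{dR}{d\ell}=Y+U .
\label{ray}
\eq
The outgoing ray from an event bounds its causal future, so the event lies in
the black hole exactly when this ray fails to reach $R=\infty$. By (H1),
$F/R=s\M/v$ is small for $v\ge v_0$. The exterior therefore has no horizon, and
a ray which leaves the cloud escapes. In $I$ we have $Y+U=1+O(r)$, and beyond
$v_1$ we have $U>0$ and $Y^2\ge1-F/R$. Hence
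\be
Y+U\ge\tfrac12\qquad\hbox{for } v\ge v_0 .
\label{untrapped}
\eq

{\it Any ray on which $Y+U$ has a positive lower bound escapes.} Suppose on the
contrary that such a ray stays in the cloud with $R$ bounded. Its range of
$\ell$ is then finite. As $r$ and $R$ both increase, $v$ stays in a compact
subset of $(0,\infty)$. By (\ref{Bbound}), $|d\tau/d\ell|\le1+C\tau$, so $\tau$
has a finite limit. The ray thus ends at a regular event and can be continued,
which is a contradiction.

\medskip
\noindent{\it Case A: $\ep<0$}

All shells bounce and disperse. By (\ref{untrapped}) every outgoing ray
escapes, and there is neither a singularity nor a horizon.

\medskip
\noindent{\it Case B: $\ep=0$}

All shells with $r>0$ bounce, while the central shell tends to $v_*$ in
infinite proper time. Again $v>v_0$ and $X>0$ everywhere, and every outgoing ray
escapes. The frame components of the Riemann tensor are linear combinations of
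$\rho$, $p_r$, $p_\theta$ and $F/R^3$. By (\ref{matter}) and (\ref{Xest}) they
are bounded in the region $v\le v_1$, uniformly in time and in $\ep\le0$. The
critical solution is therefore {\it non-singular}. The massless singularity
inferred in \cite{mj} from the limit $\ep\to0^+$ is absent, because the time of
its formation diverges in that limit.

\medskip
\noindent{\it Case C: $\ep>0$}

The shells inside the critical radius $r_c=\sqrt{s_c}$ collapse. The inequality
$F\ge R$ requires $v=O(s)$, and there $v-s\M$ increases with $v$. The equation
$F=R$ thus has a unique root
\be
R_h(r)=\M(0,0)\,r^3\,[1+O(s)],\qquad dR_h/dr>0,
\eq
where the bracket is smooth in $(s,\xi)$. For $v\le v_0$ we have $U<0$, and the
identity $(Y+U)(Y-U)=1-F/R$ shows that $Y+U$ has the sign of $R-R_h(r)$. Put
$R_H=R_h(r_c)$.

On a ray which starts with $R\le R_h(r)$, the radius $R$ cannot increase while
$R_h$ does. Such a ray remains trapped. Consider next a ray which starts at a
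radius $R_1>R_H$. The function $Y-r\sqrt w$ is continuous and positive on the
compact set $r\le r_c$, $v\le v_0$, $rv\ge R_1$. Together with
(\ref{untrapped}), this bounds $Y+U$ below along the ray, and the ray escapes.

The event horizon therefore meets each shell $0<r<r_c$ at a radius between
$R_h(r)$ and $R_H$, and meets no shell with $r\ge r_c$. As $r\to r_c$ its area
tends to $4\pi R_H^2$, so the final mass of the black hole is $M_{BH}=R_H/2$.

\medskip
Using (\ref{sc}), we have proved the following. {\it For any family obeying
(H1)--(H4), any sufficiently small $r_b$ and all $\xi$ close to $\xi_c$, the
spacetime is free of shell-crossings. It contains a black hole if and only if
$\xi>\xi_c$, and then}
\be
M_{BH}=\tfrac12\,\M(0,0;\xi_c)\,\kappa^{3/2}\,(\xi-\xi_c)^{3/2}\,
[\,1+O(\xi-\xi_c)\,],
\label{main}
\eq
{\it where the last factor is a smooth function of $\xi$.} When $p_r=0$ this is
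exactly $F(r_c)/2$, the quantity estimated in \cite{mj}. When $p_r\ne0$ the
mass inside a shell is not conserved, and $M_{BH}$ in general differs at
leading order from the initial mass within $r_c$.

\section{Critical Solution and Decay of the Bondi Mass}

To describe the evolution in proper time, let $\phi(q)=\lambda/q_{,v}-1$, which
vanishes at $q=0$. Then
\be
\lambda\tau=\eta+\int_0^\eta\phi(q)\,d\eta' .
\eq
Write (\ref{orbit}) as $q=a+y$, where $a$ is the decaying term and $y$ the
growing one. Since $ay=-\Delta/4$, we have $\phi(q)=\phi(a)+\phi(y)+O(\Delta)$.
The last term contributes $O(\Delta\eta)=o(1)$ to the integral. The other two
are integrated with $d\eta=-da/a=dy/y$. In terms of the increasing function
\be
\Phi(q)=q\,\exp\int_0^q\frac{\phi(q')}{q'}\,dq',
\eq
we find that, as $(s,\ep)\to0$ and $\tau\to\infty$ with the shell in $I$,
\be
e^{\lambda\tau}=e^\eta\,\frac{\Phi(q_i)}{q_i}\,\frac{\Phi(q)}{q}\,[1+o(1)],
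\qquad
\Phi(q)=-\frac{\Delta\,e^{\lambda\tau}}{4\Phi(q_i)}+o(1).
\label{clock}
\eq
In particular, on either side of the threshold the center leaves $I$ at the
time $\lambda_c^{-1}\ln(1/|\ep|)+O(1)$.

At $s=\ep=0$, let $K=|\Delta_{,s}|/4\Phi(q_i)$, and let $\V(z)$ be the inverse of
the function $z=\Phi(q(v))$ on $v>0$. It obeys $\lambda_cz\,\V_{,z}=q(\V)$. We
now let $\tau\to\infty$, keeping fixed
\be
x^2=Kr^2e^{\lambda_c\tau},\qquad \chi=Ks_c\,e^{\lambda_c\tau},
\eq
with $z=x^2-\chi$ in the domain of $\V$. In this limit
$(\lambda-\lambda_c)\tau\to0$. We may enlarge $I$ so that $\V(z)$ is in its
interior. The shell cannot then have left $I$ at an earlier time, since
$|\Delta|e^{\lambda\tau}$ is non-decreasing and (\ref{clock}) holds at the exit.
The second relation in (\ref{clock}) gives the limit of $v$, and the first,
inserted in (\ref{Xest}), gives that of $X$:
\be
v\to\V(x^2-\chi),\qquad X\to\V(x^2-\chi)+2x^2\,\V_{,z}(x^2-\chi).
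\label{limit}
\eq
The density and pressures converge as well, by (\ref{matter}).

Setting $\chi=0$, we see that the critical solution approaches the profile
$R=r\V(Kr^2e^{\lambda_c\tau})$. This is invariant under $\tau\to\tau+T$,
$(r,R)\to e^{-\lambda_cT/2}(r,R)$, which is a kinematic self-similarity in the
sense of Carter and Henriksen \cite{ch}. The core shrinks exponentially at
constant density. A near-critical solution differs from it only through the
single amplitude $\chi\propto\ep\,e^{\lambda_c\tau}$, and (\ref{limit}) holds
also when $\chi$ is not small.

In the tangential pressure model $q^2=\alpha(v-v_*)^2(v+2v_*)/v$ at the
threshold, so the center obeys the equation of the Eddington-Lema\^{\i}tre
universe \cite{edd}. Integrating $dz/z=\lambda_c\,dv/q$, we get
\be
\frac{\V}{v_*}=\frac{2\zeta^2}{1-\zeta^2},\qquad
z\propto\frac{\sqrt3\,\zeta-1}{\sqrt3\,\zeta+1}
\left(\frac{1+\zeta}{1-\zeta}\right)^{\sqrt3},\qquad 0<\zeta<1 .
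\label{profile}
\eq
Apart from the choice of scales, this is the same for all initial profiles and
all functions $\nu_0$.

We stay with this model and consider what is seen from infinity. Where the
shells expand we can use $(r,R)$ as coordinates. With $N=X/U$, the metric is
\be
ds^2=-\left(1-\frac FR\right)N^2dr^2+\frac{2Y}{U}N\,dr\,dR-\frac{dR^2}{U^2}
+R^2d\Omega^2 .
\eq
As $R\to\infty$, (\ref{escape}) implies $U\to\infty$ and $Y/U\to1$. By
(\ref{tailMJ}) and (\ref{outer}), $N$ has a finite limit $N_\infty(r)>0$. If we
put $du=-N_\infty dr$, the metric coefficients tend to those of the outgoing
Vaidya metric. Along an outgoing ray $dr/dR=1/[NU(Y+U)]$, which falls off like
$e^{-2\nu_0}$ and is integrable, so the ray ends at a definite value of $u$.
The ejected matter therefore leaves through null infinity. The shell $r$
arrives there at retarded time $u(r)$, and the Bondi mass at that time is
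$M=F(r)/2$.

We evaluate $rN_\infty=\lim X/\dot v$ from (\ref{outer}). Its first term is
given by (\ref{Zdef}) and (\ref{exit}), and the integral is bounded by
(\ref{tailMJ}). Letting first $(s,\ep)\to0$ and then $v_1\to\infty$, so that
$v_1/\sqrt{w}\to1/\sqrt\alpha=\sqrt3/\lambda_c$, we obtain
\be
-r\frac{du}{dr}=\frac1{\lambda_c}\left(\sqrt3+\frac{2s}{s-s_c}\right)[1+o(1)].
\label{du}
\eq
It follows that $u\to\infty$ as $s$ decreases to $\max(s_c,0)$. The Bondi mass
tends to zero in Cases A and B, and to $M_{BH}$ in Case C.

Let $\mu=s_c[\M(s_c)/2]^{2/3}$. This is a smooth function of $\xi$ with a simple
zero at $\xi_c$, and it equals $M_{BH}^{2/3}$ above the threshold. We have
$d\ln M/d\ln r=3+o(1)$ and $s/(s-s_c)=[1+o(1)]\,M^{2/3}/(M^{2/3}-\mu)$. Equation
(\ref{du}) then becomes
\be
\frac{d}{du}\ln\left[M^{1/\sqrt3}\left(M^{2/3}-\mu\right)\right]
=-\lambda_c\,[1+o(1)],
\label{bondi}
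\eq
where the error tends to zero with $M$ and $\ep$. This one law covers all three
cases, and its end point $M=\mu^{3/2}$ for $\mu>0$ is the scaling relation
(\ref{main}). For the critical solution it gives
\be
\lim_{u\to\infty}\frac{\ln M}{\lambda_cu}=-3\,(2-\sqrt3).
\label{rate}
\eq
The rate of mass loss is thus a universal multiple of the growth rate of the
instability. For the scalar field, an imprint of the critical solution on the
Bondi mass was found numerically by P\"urrer, Husa and Aichelburg \cite{pha}.

\section{Discussion and Conclusions}

The threshold found here can be compared with the two usual types of critical
collapse \cite{review}.

i) As in type II, the black hole mass starts from zero and follows a power law.
The exponent is $3/2$ for every family obeying (H1)--(H4), with or without
radial stress. The size of the critical core falls as $e^{-\lambda_c\tau/2}$
and its mass as $e^{-3\lambda_c\tau/2}$, while the perturbation grows as
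$e^{\lambda_c\tau}$. The rate $\lambda_c$ cancels, which explains why the
exponent does not depend on the material.

ii) As in type I, the central curvature of the critical solution is bounded, and
the lifetime of a near-critical core is logarithmic in $|\xi-\xi_c|$.

iii) Universality extends beyond the exponent. In the tangential pressure model
it includes the non-linear profile (\ref{profile}) and the mass loss
(\ref{bondi}).

The results have some limitations. The radial stress in this class does not
depend on the radial strain, so the matter carries no radial sound waves, and
perfect fluids with a non-zero sound speed are not included. Nor is the Einstein
cluster, whose barrier moves to $v=0$ at the center. We have taken $r_b$ small.
For a larger cloud the estimates hold unchanged in the core, but shell-crossings
in the envelope have to be excluded separately. Finally, Appendix A shows that
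the black hole of Case C lies beyond a Cauchy horizon. As is usual for dust, we
have used the continuation of the spacetime provided by the shell equations.

\section*{APPENDIX A: VISIBILITY OF THE CENTRAL SINGULARITY IN CASE C}

We use the comparison method by which local visibility was studied in
\cite{ggmp}. Since (\ref{inner}) holds all the way to $r_c$, the method here
gives a global statement. Let $m=\M(0,0)$, and consider the curve $\Gamma$ given
by $R=4mr^3$, $0<r<r_c$. It lies above the apparent horizon. On it $v=4ms$,
$F/R=1/4+O(s)$ and $Y=1+O(s)$, so that $U=r\dot v=-1/2+O(s)$. By (\ref{inner})
and (\ref{ray}), an outgoing ray which meets $\Gamma$ has slope
\be
\frac{dR}{dr}=X(Y+U)\ \ge\ \frac{r}{3\lambda_cs_c}\ >\ 12mr^2 ,
\eq
once $\ep$ is small enough, in particular so small that $36\lambda_cmr_c^3<1$.
Rays therefore cross $\Gamma$ only from smaller to larger $R$.

Choose $r_1<r_c$ with $4mr_1^3>R_H$, and take the ray through the point of
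$\Gamma$ at $r_1$. By Section IV it reaches infinity. Followed into the past, it
stays below $\Gamma$. It also stays above $R_h(r)$, since a ray which is once
trapped remains so. Hence it extends to $r=0$, with $v\le4ms\to0$. Along it the
time $\tau=\int_v^1dv/\sqrt w$ tends to the finite time at which the center
collapses, and the curvature $F/R^3=\M/v^3$ diverges.

The central singularity is thus {\it globally naked for all sufficiently small
$\ep>0$}. It is of the kind found by Christodoulou for dust \cite{chr}. The
conclusion in the appendix of \cite{mj}, that the singularity is covered, does
not hold near the threshold.

\section*{APPENDIX B: DEGENERATE FAMILIES AND OTHER EXPONENTS}

Other exponents arise when $\Delta_{,s}$ vanishes at the threshold. Take
(\ref{MJ}) with $e^{2\nu_0}=1+\alpha R^2$, $f=1-b_0s$ and $0<b_0<3\alpha$, so
that $w=\M/v-b_0+\alpha fv^2$. For an integer $n\ge2$, define $\M(s)$ by
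\be
27\alpha f\M^2=4(b_0+\ep-s^n)^3 .
\eq
Then $\Delta=\ep-s^n$ and $\lambda^2=3\alpha f$. Conditions (H1), (H2), (H4) and
(\ref{dec}) all hold. Since $|\Delta_{,s}|=ns^{n-1}$ and
$\eta\le n|\ln s|+s^ne^\eta$, the estimate (\ref{Xest}) remains valid, and with
it (\ref{outer}).

For the collapsing shells $Z_0$ need no longer dominate, and we need the sign of
the integral in (\ref{exact}). At $s=\ep=0$ we have
$\Sigma=2qq_{,s}+\alpha v^2q^2$. Regarding $v$ as a function of $(s,q)$, this
gives $k=-2v_{,s}+\alpha v^2q\,v_{,q}$. Since $v_{,q}=1/\lambda$ at $q=0$,
\be
k_{,q}(0)=\frac1\lambda\left(\frac{2\lambda_{,s}}{\lambda}+\alpha v_*^2\right)
=-\frac{2b_0}{3\lambda_c}<0 .
\eq
By (\ref{orbit}), $\int|q|\,d\eta\le C$ in $I$. Hence (\ref{exact}) gives
$Z/|\dot v|\ge c\eta-C$ at $v_0$, where $\eta\ge\ln(1/\ep)-C$. This is large,
and as before $Z/\dot v$ changes by a bounded amount below $v_0$. So $X>0$
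everywhere and (\ref{Bbound}) holds. The argument of Case C now applies with
$r_c=\ep^{1/2n}$, and gives
\be
M_{BH}=\tfrac12\M(0;\xi_c)\,\ep^{3/2n}\,[1+o(1)] .
\eq
Every exponent $3/2n$ is therefore realized by smooth data which satisfy the
dominant energy condition and evolve without shell-crossing.

\end{document}
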